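\documentclass{elsart}
\usepackage{amssymb,amsmath,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{frontmatter}
\title{The size and sign of the $\Theta^*-\Theta$ splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dudek and Close estimated that a $J^P=\frac12^+$ pentaquark $\Theta(1540)$ has a $\frac32^+$ partner $\Theta^*(1540-1680)$. We replace their Gaussian estimate of the gap $\Delta$ by bounds. In the Jaffe-Wilczek model $\Delta$ is positive and at most $\frac34$ of a meson hyperfine splitting, for a wide class of potentials, and the constant is optimal. With their parameters $\Delta<125$ MeV for any confining force no stronger than the string tension. Their Karliner-Lipkin Hamiltonian gives $53<\Delta<62$ MeV. When the diquarks are resolved, quark exchange raises $\Delta$ by a factor of up to $\frac74$. For unclustered states with a spinless four-quark core, $\Delta$ is linear in the $KN$ width, and the doublet is inverted when that width is small.
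\end{abstract}
\end{frontmatter}

A $udud\bar s$ baryon of positive parity needs orbital angular momentum, and so belongs to a doublet: $\Theta$ with $J^P=1/2^+$ and $\Theta^*$ with $J^P=3/2^+$. The reported $\Theta(1540)$ did not survive experiments with higher statistics\cite{status}, but direct formation searches with kaon beams have been proposed\cite{search}. To test the quark model, such a search needs to know how far apart the two states can be and which is lighter.

Dudek and Close\cite{dc} estimated $\Delta=M(\Theta^*)-M(\Theta)$ in the diquark-triquark model of Karliner and Lipkin (KL)\cite{kl} and the diquark-diquark-antiquark model of Jaffe and Wilczek (JW)\cite{jw}. With Gaussian wavefunctions and point-like clusters they found 38 MeV and $35-65$ MeV respectively, and argued that $\Delta\lesssim m_\pi$. They left open whether resolving the clusters, or tensor forces, could close the gap.

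Later few-body studies either omit the spin-orbit force\cite{amd} or point to a few tens of MeV for particular potentials\cite{oka}. In the $1/N_c$ expansion $\Delta$ is a free constant of leading order\cite{ps}. Symmetry fixes it when the two diquarks are so heavy that they merge into a point source\cite{hqdq}. We know of no previous bound on $\Delta$, and no relation between its sign and the width.

Here we bound $\Delta$ for the exact radial wavefunctions of both models. The main results are eqs.(\ref{main}) and (\ref{jwbound}), which hold for whole classes of potentials. We then antisymmetrise the light quarks. This answers the question left open in ref.\cite{dc} for Gaussian diquarks of any size, eq.(\ref{resolved}), and leads to a relation between splitting and width, eq.(\ref{lock}).

\section*{Spin-Orbit Splitting}

We use the interaction of ref.\cite{dc}, to first order and in the overall rest frame. A fermion $f$ of mass $m$ and spin $\vec S$ has vector interactions $v_i$ with constituents of mass $m_i$, and $W$ is the total scalar potential. Then $H_{SO}=\vec S\cdot\vec O$, with
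\be
\vec O=\frac{1}{2m^2}\vec\nabla_f\Big(\sum_i v_i-W\Big)\times\vec p_f
+\sum_i\frac{\vec\nabla_i v_i\times\vec p_i}{m m_i},
\qquad \Delta=\tfrac32\la O_z\ra_{L_z=1}.
\label{hso}
\ee
We write $V_V$ and $V_S$ for the vector and scalar potentials in a meson. One-gluon exchange is $V_V=-A/r$ with $A=4\alpha_S/3$. Numerical values use $\alpha_S=0.5$ and string tension $b=0.18\,\mathrm{GeV}^2$, as in ref.\cite{dc}. We abbreviate $c=4/(3\sqrt\pi)$ and $r_+=r_x+ir_y$.

The lowest state of angular momentum $l$ in a coordinate $\vec x$, with reduced mass $\mu$, is $x^lY_{lm}\phi(x)$. Here $\phi>0$ is the radial ground state in $2l+3$ dimensions. We need three properties of such states.

(i) \emph{A weaker force gives a wider state.} Let $F(x,y)>0$ be the ground state for two radial variables in a potential $V(x,y)$; the variable $y$ may be absent. Let $\phi(x)$ be the ground state in $U(x)$ with the same $\mu$ and $l$. If $\partial_xV\le U'$ everywhere, then $F/\phi$ is non-decreasing in $x$. If $\partial_xV\ge0$, then $F$ is non-increasing in $x$.

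The one-variable comparison is known\cite{compare,gm}. For two variables, the Feynman-Kac formula gives $F/\phi$, up to normalisation, as the large-$t$ limit of the path average of
\be
g(y_t)\exp\Big(-\int_0^t[V(x_\tau,y_\tau)-U(x_\tau)]\,d\tau\Big).\nonumber
\ee
Here $g$ is any positive normalisable function, $y_\tau$ is free radial Brownian motion, and $x_\tau$ is an independent radial diffusion with the additional drift $\phi'/(\mu\phi)$. Start two $x$ paths at different points and join them when they meet, so that they stay ordered. Since $V-U$ is non-increasing in $x$, the outer path has the larger weight. This proves the first statement. The second follows in the same way from free paths and an initial function that decreases in $x$.

(ii) \emph{For $U=bx-A/x$, the density $\phi^2$ is an average of normalised Gaussians $\propto e^{-\beta^2x^2}$.} We use the Trotter-product method of ref.\cite{lieb}. Positive superpositions of Gaussians are the completely monotone functions of $x^2$. This class is closed under sums, products, free diffusion and limits. It contains $e^{-\tau bx}$ and $(x^2+\delta^2)^{-1/2}$, and therefore $e^{-\tau U}$ when the Coulomb term is regularised by $\delta$. Apply the Trotter formula for $e^{-tH}$ to a Gaussian, and let $t\to\infty$ and $\delta\to0$. It follows that $\phi$ and $\phi^2$ are in the class. An overbar will denote the average over $\beta$.

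(iii) \emph{If $\nabla^2U\ge0$ for $x>0$, then $u=-\phi'/\phi$ is non-decreasing.} This is a theorem of Baumgartner, Grosse and Martin\cite{bgm}. Following Common\cite{common}, we combine it with the identity
\be
\la u\,x^k\ra=\tfrac12(k+2l+2)\la x^{k-1}\ra\qquad(k>-2l-2),
\label{parts}
\ee
which is an integration by parts.

These properties limit the range of $\beta$ for $U=bx-A/x$. In the $P$-wave,
\be
\la x^{-1}\ra=c\,\overline{\beta},\qquad
\la x^{-2}\ra=\tfrac23\,\overline{\beta^2},\qquad
\la x^{-3}\ra=c\,\overline{\beta^3}.
\label{mom}
\ee
The mean radial force vanishes, so $2\la x^{-3}\ra=\mu(b+A\la x^{-2}\ra)$. With $\overline{\beta^2}\le(\overline{\beta^3})^{2/3}$ this gives
\be
\overline\beta\le\big(\overline{\beta^3}\big)^{1/3}\le\beta_P,
\qquad c\beta_P^3=\mu\Big(\frac b2+\frac A3\beta_P^2\Big),
\label{bp}
\ee
where $\beta_P$ is the unique positive root. For the $S$-wave the corresponding result is
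\be
\overline{\beta^2}\le\beta_S^2,\qquad
\beta_S^3=\mu\Big(b+\frac{2A}{\sqrt\pi}\beta_S^2\Big).
\label{bs}
\ee

To derive eq.(\ref{bs}), put $u=\mu A+xh(x)$, where $h$ is regular at the origin. The Schr\"odinger equation becomes $u^2-xh'-3h=2\mu(bx-E)$. Differentiating twice, we find that $z=h'$ obeys
\be
xz''+(5-2xu)z'=2u'^2+4uz.\nonumber
\ee
As $u>0$, this forbids a positive maximum of $z$, either at $x>0$ or at $x=0$. At infinity $u^2/x\to2\mu b$, so $z\to0$. Hence $h$ is non-increasing, and Chebyshev's inequality gives $\la h/x\ra\ge\la h\ra\la1/x\ra$.

Now set $\gamma^2=\overline{\beta^2}=\frac12\la x^{-2}\ra$. Eq.(\ref{parts}) gives $\la h\ra=\gamma^2-\mu A\la1/x\ra$. The $S$-wave force balance, $\la u/x^2\ra=2\pi|\phi(0)|^2=\mu\la U'\ra$, gives $\la h/x\ra=\mu b$. Therefore
\be
\gamma^2\le\mu A\la1/x\ra+\mu b/\la1/x\ra.\nonumber
\ee
By (ii), $\la1/x\ra\le2\gamma/\sqrt\pi$. By (iii), $\gamma^2=\la u/x\ra\le\la u\ra\la1/x\ra=\la1/x\ra^2$. Inserting these two limits gives $\gamma^3\le\mu(b+2A\gamma^2/\sqrt\pi)$, which is eq.(\ref{bs}).

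\section*{Karliner-Lipkin model}

Here a triquark of mass $m=1260$ MeV and a scalar diquark of mass $m_0=720$ MeV, with $\mu=458$ MeV, are bound in a $P$-wave by $V=V_V+V_S$. Eq.(\ref{hso}) gives
\be
\Delta=\frac{3}{4m^2}\Big[\Big(1+\frac{2m}{m_0}\Big)\Big\la\frac{V_V'}{r}\Big\ra-\Big\la\frac{V_S'}{r}\Big\ra\Big].
\label{kl}
\ee

Take first the potential of ref.\cite{dc}, $V=br-A/r$, and let $Y=\la r^{-3}\ra$. By (iii) the weighted means $\la ur^{-k}\ra/\la r^{-k}\ra$ decrease with $k$. With eq.(\ref{parts}) this reads
\be
\frac{Y}{\la r^{-2}\ra}\le\frac{3\la r^{-2}\ra}{2\la r^{-1}\ra}\le2\la r^{-1}\ra.\nonumber
\ee
Together with eq.(\ref{mom}) it implies
\be
\la r^{-2}\ra\ge(Y^2/3)^{1/3},\qquad
(3Y/8)^{1/3}\le\la r^{-1}\ra\le(c^2Y)^{1/3}.\nonumber
\ee
The first of these and the force balance give $Y>0.0568\,\mathrm{GeV}^3$. Eq.(\ref{bp}) gives $\beta_P<431$ MeV, so $Y<0.0603\,\mathrm{GeV}^3$. In GeV units eq.(\ref{kl}) is $\Delta=0.4724\,(3Y-0.18\la r^{-1}\ra)$, and hence
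\be
53\ \mathrm{MeV}<\Delta<62\ \mathrm{MeV}.
\label{klnum}
\ee
This excludes the Gaussian value of 38 MeV.

The largest gap in ref.\cite{dc}, about 150 MeV, came from lowering the sum of the cluster masses to 1040 MeV. If both masses are scaled by the same factor, the steps above give $Y<0.0276\,\mathrm{GeV}^3$ and $\Delta<75$ MeV. For the original masses and any confinement with $0\le V_S'\le b$, property (i) preserves the upper limit on $Y$, and $\Delta<86$ MeV.

One can also eliminate the potential in favour of the excitation energy $\omega=E_{1P}-E_{1S}$. For any $V$ no more singular than Coulomb,
\be
\la V'/r\ra\le\mu\omega^2.
\label{gap}
\ee
Inequalities between fine structure and level spacings were developed by Martin and Stubbe (see ref.\cite{gm}). We claim no priority for this one, but its proof is short.

Normalise $\int r^4\phi^2dr=1$ and let $B=\int r^2\phi^2dr$. Integrating by parts and using $2\mu(V-E)\phi=\phi''+4\phi'/r$,
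\be
2\mu\la V'/r\ra=-\int\Big(\phi''+\frac4r\phi'\Big)(3r^2\phi+2r^3\phi')\,dr
=3\int\phi^2dr-2\int r^2\phi'^2dr.\nonumber
\ee
As an $S$-wave trial function, $\phi$ has energy $E_{1P}-\int\phi^2dr/(2\mu B)$, so $\int\phi^2dr\le2\mu\omega B$. The Schwarz inequality applied to $\frac32B=-\int r^3\phi\phi'dr$ gives $\int r^2\phi'^2dr\ge\frac94B^2$. Thus $2\mu\la V'/r\ra\le6\mu\omega B-\frac92B^2\le2\mu^2\omega^2$, as required.

For any attractive $V_V$ and $V_S$, eqs.(\ref{kl}) and (\ref{gap}) now give
\be
-\frac{3\mu\omega^2}{4m^2}\le\Delta\le\Big(1+\frac{2m}{m_0}\Big)\frac{3\mu\omega^2}{4m^2}.
\ee
A scalar oscillator attains the lower limit and a vector oscillator the upper. The value $\omega=207$ MeV used by Karliner and Lipkin requires $-10<\Delta<42$ MeV, whatever the shape of the potential. In particular it is incompatible with the potential behind eq.(\ref{klnum}).

\section*{Jaffe-Wilczek model}

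Place the two diquarks, of mass $m_0$, at $\vec s\pm\vec a$ relative to the antiquark. The masses belonging to $\vec a$ and $\vec s$ are $2m_0$ and $\mu=2m_0m/(2m_0+m)$. Each pair has vector interaction $V_V/2$. As in ref.\cite{dc}, the model has a $P$-wave in $\vec a$ and an $S$-wave in $\vec s$. We take the most general such state, $a_+F(a,s)$, with $F$ the exact ground state in the angle-averaged potential $V(a,s)$. We do not assume that $F$ factorises.

Suppose that $\varrho=\nabla^2V_V$ is non-negative, non-increasing and not identically zero. This covers Coulomb and Gaussian-smeared Coulomb potentials, the logarithm, attractive powers between $r^{-1}$ and $r^2$, and their sums. For the confinement we allow either of two forms:

(a) $W=\frac12\sum_{i<j}V_S(r_{ij})$, with $\nabla^2V_S$ non-negative and non-increasing;

(b) $V_S=br$ in the meson, and any confining $W$ with $|\vec\nabla_iW|\le b$ for each constituent. This includes the pairwise linear potential and the $Y$-shaped string.

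Consider a meson made of the same antiquark and a quark of mass $2m_0$. Its reduced mass is $\mu$. Its ground state $\phi$ has the first-order hyperfine splitting $\Delta_{\rm hf}=\la\varrho\ra_\phi/(3mm_0)$. We shall show that, for all masses,
\be
0<\Delta\le\tfrac34\,\Delta_{\rm hf}.
\label{main}
\ee

Let $\widetilde V_V(a,s)$ be the angular average of $V_V(|\vec s+\vec a|)$, which is symmetric in $a$ and $s$. Let $K(a,s)$ be the mean of $\varrho$ over a ball of radius $a$ centred at distance $s$ from the origin. By Gauss's law,
\be
\partial_a\widetilde V_V=\frac a3K(a,s),\qquad
\partial_s\widetilde V_V=\frac s3K(s,a).
\label{gauss}
\ee
The diquark momenta are $(\vec p_s\pm\vec p_a)/2$, and $\vec p_f=-\vec p_s$. Terms of eq.(\ref{hso}) containing $\vec p_s$ vanish on averaging over the direction of $\vec s$\cite{dc}. What remains is $\vec O=\vec L\,\partial_a\widetilde V_V/(2mm_0a)$, so
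\be
\Delta=\frac{\la K(a,s)\ra}{4mm_0}>0.
\label{dk}
\ee

For the upper limit, recall that a convolution of non-negative, radially non-increasing functions is radially non-increasing. So $K$ does not increase with its second argument, and eq.(\ref{gauss}) gives
\be
\partial_s\widetilde V_V\le\frac s3K(s,0)=V_V'(s).\nonumber
\ee
The confining force obeys the same inequality, by the same argument in case (a) and by assumption in case (b). Hence $\partial_sV\le V_V'+V_S'$: separating the diquarks can only weaken the mean pull on the antiquark.

By (i), $F/\phi$ is non-decreasing in $s$ at every $a$. The mean of $K$ at fixed $a$ is therefore at most $\int\phi^2K(a,s)\,d^3s$. This integral is the average of the convolution $\phi^2*\varrho$ over a ball about the origin. Since $\phi$ is non-increasing, again by (i), the convolution is largest at the origin, where it equals $\la\varrho\ra_\phi$. So $\la K\ra\le\la\varrho\ra_\phi$, which proves eq.(\ref{main}).

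The constant cannot be lowered, since equality holds for a harmonic $V_V$. The value $\frac34\Delta_{\rm hf}$ is also what heavy quark-diquark symmetry\cite{hqdq} gives when $a\ll s$. Eq.(\ref{main}) says that this limiting value is a ceiling, even for light diquarks where the symmetry does not apply.

For one-gluon exchange and confinement of type (b) we can go further. Now $K=3A\,\theta(a-s)/a^3$, and
\be
\Delta=\frac{\alpha_S}{mm_0}\Big\la\frac{\theta(a-s)}{a^3}\Big\ra,
\label{theta}
\ee
the expression evaluated with Gaussians in ref.\cite{dc}. As above, replacing the distribution of $s$ by that of the meson can only increase it. The average over $s$ is then a decreasing function of $a$, being proportional to the mean of $\phi^2$ within radius $a$. The force on $a$ satisfies
\be
\partial_aV\le2b+\frac{A}{4a^2}+\frac{A}{a^2}.\nonumber
\ee
By (i), we increase the result again if we give $a$ the distribution of a $P$-wave state of mass $2m_0$ in the potential $2ba-5A/(4a)$.

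The two variables are now independent, and by (ii) each is an average of Gaussians. For Gaussians with parameters $\beta_a$ and $\beta_s$,
\be
\Big\la\frac{\theta(a-s)}{a^3}\Big\ra=c\,(\beta_a^{-2}+\beta_s^{-2})^{-3/2}\le\frac{2c}{3\sqrt3}\,\beta_a\beta_s^2.\nonumber
\ee
The last step compares the arithmetic and geometric means of $\beta_a^{-2}$, $\frac12\beta_s^{-2}$ and $\frac12\beta_s^{-2}$. Averaging with eqs.(\ref{bp}) and (\ref{bs}), we obtain
\be
\Delta\le\frac{8\alpha_S}{9\sqrt{3\pi}}\,\frac{\beta_P\beta_S^2}{mm_0},
\qquad c\beta_P^3=m_0\Big(2b+\frac{5A}{6}\beta_P^2\Big),
\label{jwbound}
\ee
with $\beta_S$ given by eq.(\ref{bs}). For $m=450$ MeV and the diquark masses of ref.\cite{dc}, the values in MeV, rounded upwards, are
\begin{center}
\begin{tabular}{cccc}
\hline
$m_0$ & $\beta_P$ & $\beta_S$ & limit on $\Delta$\\
\hline
300 & 609 & 437 & 125\\
350 & 653 & 450 & 122\\
500 & 772 & 478 & 114\\
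\hline
\end{tabular}
\end{center}
In this range the Coulomb term is smaller than the string term in both cubics. So $\beta_P$ grows more slowly than $\sqrt{m_0}$, and $\beta_S^2$ more slowly than $\mu$, which itself grows more slowly than $\sqrt{m_0}$. The limit therefore falls with $m_0$, and $\Delta<125\ \mathrm{MeV}<m_\pi$ throughout.

The size of the state sets a lower limit. For pairwise linear or $Y$-string confinement, $W$ is convex in the antiquark position, so $\partial_sV\ge0$ and $F$ is non-increasing in $s$. At fixed $a$, the distribution of $\vec s$ is then an average of uniform balls of various radii $R$. Each ball contributes $\max(a,R)^{-3}$ to the expectation value in eq.(\ref{theta}). Its mean antiquark-diquark distance is at least $\max(a,\frac34R)$. If $D$ is the mean of that distance in the whole state, Jensen's inequality gives
\be
\Delta\ge\frac{27\alpha_S}{64\,mm_0D^3}.
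\ee
For $m_0=350$ MeV and $D\le1$ fm this exceeds 10 MeV.

\section*{Other states}

We now resolve the clusters into four quarks of mass $m_q$, labelled $1,\dots,4$, and an antiquark, labelled 5. The four quarks have isospin zero and total spin zero, as in the JW and flavour-spin\cite{fs} pictures. Operators of rank one or two in their spins have no expectation value. This removes the tensor forces, the quark spin-orbit terms and the quark-antiquark hyperfine force. The quark-quark hyperfine force is independent of $J$. So eq.(\ref{hso}) is still the whole first-order splitting, with
\be
v_i=g_iV_V(r_{i5}),\qquad g_i=\tfrac18(9P_i-1).\nonumber
\ee
Here $P_i$ projects quark $i$ and the antiquark onto a colour singlet. The scalar potential may be any Hermitian matrix in colour.

Consider first the unclustered states
\be
\Psi=\Phi\sum_{j=1}^4(r_j)_+\,\eta_j,\qquad \sum_j\eta_j=0.
\label{psi}
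\ee
The factor $\Phi$ is any real, translation-invariant scalar function of the five positions that is symmetric in the quarks. The $\eta_j$ are colour-spin-isospin vectors. Antisymmetry requires that a permutation $\pi$ send $\eta_j$ to $\mathrm{sgn}(\pi)\,\eta_{\pi(j)}$. For Gaussian $\Phi$ these are the $s^3p$ shell-model states with a spinless core.

In $\eta_4$, quarks 123 are antisymmetric with $I=S=\frac12$. There are two such states, one a colour singlet and one an octet. Let $w=\la\eta_4|P_4|\eta_4\ra/\la\eta_4|\eta_4\ra$ be the weight of the singlet. The flavour-spin state of ref.\cite{fs} has $w=1$. For every $\Phi$ the splitting is
\be
\Delta=\frac{9w-1}{8}\,\Delta_0,\qquad
\Delta_0=\frac{3}{mm_q}\,\frac{\la\vec r_{12}\cdot\vec\nabla V_V(r_{15})\ra_\Phi}{\la r_{12}^2\ra_\Phi},
\label{five}
\ee
where $\la\ \ra_\Phi$ is the average with weight $\Phi^2$.

To derive this, note that $O_z$ is Hermitian, whereas a momentum acting on the real function $\Phi$ gives a purely imaginary contribution. Such contributions can be dropped. This disposes of the first term of eq.(\ref{hso}), since $\vec r_5$ occurs only in $\Phi$. In the second term we use $(\vec\nabla V\times\vec p\,)_z\,r_+=(\nabla V)_+$. Rotational invariance then gives
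\be
\la\Psi|O_z|\Psi\ra=\frac{2}{3mm_q}\sum_{i,j}\la\eta_j|g_i|\eta_i\ra\,\la\vec r_j\cdot\vec\nabla V_V(r_{i5})\ra_\Phi .\nonumber
\ee
Permutation symmetry and $\sum_j\eta_j=0$ imply that $\la\eta_j|g_i|\eta_i\ra=-\frac13\la\eta_i|g_i|\eta_i\ra$ for $j\ne i$, and likewise without $g_i$. For unit $\eta_j$ the double sum is therefore $\frac12(9w-1)\la\vec r_{12}\cdot\vec\nabla V_V(r_{15})\ra_\Phi$, and the norm is $\frac43\la r_{12}^2\ra_\Phi$. Eq.(\ref{five}) follows.

The coefficient $\Delta_0$ is positive if $\Phi^2$ is a positive superposition of functions $\exp(-\sum t_{ij}r_{ij}^2)$ with $t_{ij}>0$. This includes products of Gaussian or exponential pair factors. Indeed, for each term of the superposition, integration by parts gives
\be
\la\vec r_{12}\cdot\vec\nabla V_V(r_{15})\ra=\tfrac13\la\vec r_{12}\cdot\vec r_{15}\ra\,\la\varrho(r_{15})\ra.\nonumber
\ee
In the variables $\vec r_{1j}$ the quadratic form is positive definite with negative off-diagonal elements. Its inverse therefore has positive elements, and $\la\vec r_{12}\cdot\vec r_{15}\ra>0$.

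For oscillator orbitals $e^{-\alpha^2r^2/2}$ and one-gluon exchange,
\be
\Delta_0=\frac{2\pi A}{mm_q}\Big(\frac{\alpha^2}{2\pi}\Big)^{3/2}.
\label{d0}
\ee
This is 115 MeV for $\alpha=400$ MeV, $m=450$ MeV and $m_q=330$ MeV. As $w$ runs from 0 to 1, $\Delta$ then runs from $-14$ to $115$ MeV.

Next consider JW diquarks of finite size. There are three ways to pair the quarks, labelled by the partner $k$ of quark 4. Let $\vec x_k$ point from the centre of the other pair to the centre of $(k4)$, and let $\vec s$ point from the antiquark to the centre of the four quarks. Then $\vec r_{45}=\vec s+\frac12\sum_k\vec x_k$. The antisymmetrised state is
\be
\Psi=\sum_{k=1}^3(x_k)_+\,\varphi_k\,\xi_k,\qquad
\varphi_k\propto\exp\Big[-\tfrac12\Big(\lambda_1x_k^2+\lambda_2\sum_{l\ne k}x_l^2+\lambda_3s^2\Big)\Big],\nonumber
\ee
where $\lambda_2$ fixes the diquark size and the $\varphi_k$ are normalised. The colour-spin-isospin states $\xi_k$ are related by cyclic permutations of 123.

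In each $\xi_k$ the quarks 123 are a colour singlet with probability $\frac13$. For different $k$ the normalised octet parts have overlap $-\frac12$, as do the spin states and the isospin states. So the $\xi_k$ are orthonormal, and $\la\xi_k|P_4|\xi_l\ra=\frac1{12}$ for $k\ne l$. Thus
\be
\la\xi_k|g_4|\xi_k\ra=\tfrac14,\qquad\la\xi_k|g_4|\xi_l\ra=\tfrac3{32}\quad(k\ne l).
\label{colour}
\ee

The first term of eq.(\ref{hso}) drops out as before, and the second is four times its $i=4$ part. We need the spatial matrix element $T_{kl}$ of $(\vec\nabla V_V\times\vec p_4)_z$ between pairings $k$ and $l$. Let $G$ and $G'$ be the diagonal matrices of $\lambda$'s in $\varphi_k$ and $\varphi_l$, and let $C=(G+G')^{-1}$. Generate the prefactors from sources $e^{\vec\jmath\cdot\vec x_k}$ and $e^{\vec\jmath\,'\cdot\vec x_l}$, and take one Fourier component $e^{i\vec q\cdot\vec r_{45}}$ of $V_V$. Completing the square gives $\int\varphi_k\varphi_l\,e^{i\vec q\cdot\vec r_{45}}$ times
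\be
\tfrac12\,\vec q\times(G_lC_l\,\vec\jmath\,'-G'_kC_k\,\vec\jmath\,)\,
\big[1+\tfrac i2\,\vec q\cdot(C_k\vec\jmath+C_l\vec\jmath\,')+\dots\big].\nonumber
\ee
The term bilinear in $\vec\jmath=(1,-i,0)$ and $\vec\jmath\,'=(1,i,0)$ has $z$ component $-\frac14(q_x^2+q_y^2)\,C_kC_l(G_l+G'_k)$. Hence
\be
T_{kl}=\tfrac16\,C_kC_l(G_l+G'_k)\int\varphi_k\varphi_l\,\varrho(r_{45}).\nonumber
\ee

Put $\epsilon=2\sqrt{\lambda_1\lambda_2}/(\lambda_1+\lambda_2)\le1$. For $k=l$ the coefficient of the integral is $1/(12\lambda_1)$. For $k\ne l$ it is $\epsilon^2/(12\lambda_1)$, and $\int\varphi_k\varphi_l=\epsilon^3$. With eq.(\ref{colour}) and $\la\Psi|\Psi\ra=3/\lambda_1$, we find
\be
\Delta=\frac{1}{8mm_q}\Big[\la\varrho\ra_{\rm dir}+\tfrac34\,\epsilon^5\la\varrho\ra_{\rm ex}\Big].
\label{resolved}
\ee
The two averages use the normalised weights $\varphi_k^2$ and $\varphi_k\varphi_l/\epsilon^3$.

For point-like diquarks with $m_0=2m_q$, the first term is the result of ref.\cite{dc}. The second comes from quark exchange. Both are positive, so no diquark size makes the doublet degenerate. For one-gluon exchange $\la\varrho\ra\propto\la r_{45}^2\ra^{-3/2}$, and the form of $C$ gives $\la r_{45}^2\ra_{\rm ex}\ge\epsilon^2\la r_{45}^2\ra_{\rm dir}$. Exchange therefore multiplies the direct splitting by a factor between 1 and $1+\frac34\epsilon^2$. The factor is $\frac74$ at $\lambda_1=\lambda_2$. There the state has the form (\ref{psi}) with $w=\frac12$, and eqs.(\ref{five}) and (\ref{resolved}) both give $\frac7{16}\Delta_0$.

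\section*{Decays of $\Theta^*$}

With the parameters used here the gap stays below $m_\pi$, so $\Theta^*\to\Theta\pi\pi$ is closed. In the fall-apart decay to $KN$ the two states have the same reduced width, as shown by Hosaka, Oka and Shinozaki\cite{hos}. The extra factor of two for $\Theta^*$ in ref.\cite{dc} disappears on averaging over initial spins. The area of a formation peak scales as $(2J+1)\Gamma/q^2$, where $q$ is the kaon momentum. For a small gap the $\Theta^*$ peak thus has about twice the area of the $\Theta$ peak.

For the states (\ref{psi}), the weight $w$ also controls the width. Project onto a spatially symmetric nucleon made of quarks 123 and a kaon made of 45. By symmetry, each of $\vec r_1,\vec r_2,\vec r_3$ in the prefactor may be replaced by their centre $\vec R$. The sum in eq.(\ref{psi}) then becomes $(r_4-R)_+\eta_4$. Only the singlet part of $\eta_4$ overlaps $KN$, so the amplitude is proportional to $\sqrt w$. Hence $\Gamma(\Theta)=w\Gamma_1$, where $\Gamma_1$ is the fall-apart width of the $w=1$ state with the same $\Phi$ and mass. Eq.(\ref{five}) becomes
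\be
\Delta=\frac{\Delta_0}{8}\Big(\frac{9\,\Gamma(\Theta)}{\Gamma_1}-1\Big).
\label{lock}
\ee
For $\Delta_0>0$, the $3/2^+$ state is the lighter exactly when $\Gamma(\Theta)<\Gamma_1/9$.

With oscillator orbitals of $\alpha^2=3\,\mathrm{fm}^{-2}$, ref.\cite{hos} finds $\Gamma_1=63$ MeV, and eq.(\ref{d0}) gives $\Delta_0=72$ MeV. Experiment requires a state near 1540 MeV to be narrower than 1 MeV\cite{belle}. For these orbitals, eq.(\ref{lock}) then puts $\Theta^*$ about $8-9$ MeV \emph{below} $\Theta$. The quoted $\Gamma_1$ is an upper estimate, but inversion needs only $\Gamma_1>9$ MeV. A state that is narrow because its diquarks are compact is described instead by eq.(\ref{resolved}), and keeps the normal order.

All of these are statements about non-relativistic constituent models at first order in $H_{SO}$. As in ref.\cite{dc}, the three-body bounds omit higher partial waves of the antiquark. The five-body results omit mixing with four-quark cores of non-zero spin, which could matter for a gap as small as the inverted one.

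In summary, the JW splitting lies between zero and three quarters of a meson hyperfine splitting, and for the parameters of ref.\cite{dc} it is below 125 MeV for any confining force no stronger than the string tension. The KL Hamiltonian of ref.\cite{dc} places the partner of a $\Theta(1540)$ between 1593 and 1602 MeV. Resolving Gaussian diquarks does not close the gap. If a narrow doublet were found, its order would distinguish the two mechanisms for narrowness considered here: compact diquarks put the $3/2^+$ state above the $1/2^+$, while colour suppression in an unclustered state puts it below.

\end{document}
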